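\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\renewcommand{\Re}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Symmetries of mono-monostatic bodies]{A short proof of the characterization of the symmetry groups of mono-monostatic convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52B10, 52B15, 52A15}
\keywords{monostable, mono-monostatic, symmetry}

\begin{abstract}
Domokos, L\'angi and V\'arkonyi showed that the symmetry groups of mono-monostatic convex bodies, smooth or polyhedral, are exactly the discrete $2$-dimensional point groups, and that each of these occurs arbitrarily close to a ball. We give a short, self-contained proof. One formula yields a centered $C^\infty$-class example for every group. The polyhedra are obtained from it by a compactness argument, which replaces the use of L\'angi's approximation theorem.
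\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monostatic shapes}
A homogeneous convex body is \emph{monostable} if it has only one stable resting position on a horizontal plane. Conway and Guy \cite{conway} asked in 1966 for a polyhedron of this kind. An example appeared three years later \cite{goldberg}, together with the question whether such a polyhedron may have an $n$-fold axis of symmetry with $n>2$. L\'angi \cite{langi} gave an affirmative answer. His main tool was a general theorem on approximating a smooth convex body by polyhedra while keeping its symmetries, its center of mass and the numbers of its equilibria. This is a delicate task, since fine discretization usually creates new equilibria \cite{DLS}.

\subsection{Mono-monostatic shapes}
A monostable body with only one unstable position is called \emph{mono-monostatic}. V\'arkonyi and Domokos \cite{gomboc} found the first such body, confirming a conjecture of Arnold, and the existence of polyhedral ones was established in \cite{langi}. Domokos, L\'angi and V\'arkonyi \cite{DLV} then determined all possible symmetry groups; L\'angi and Wang \cite{LW} recently adapted their construction to non-Euclidean spaces. Two examples given by short formulas are due to Sloan \cite{sloan}, and explicit polyhedra, certified by computer, to Schettini Gherardini \cite{SG}. These last two papers do not deal with prescribing the symmetry group.

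The proof in \cite{DLV} starts from a two-parameter family of bodies with dihedral symmetry. Their $C^2$-class regularity at the poles takes a lengthy computation, and a centered member is found by an intermediate value argument that relies on a numerically evaluated integral. A further perturbation gives the remaining groups, and the polyhedral case is deduced from the approximation theorem of \cite{langi}. The purpose of this note is to prove the same result without these steps.

\subsection{Basic concepts}
Our terminology is that of \cite{DLV}. Let $K\subset\Re^3$ be a convex body and let $c\in\inter(K)$. A point $x\in\bd(K)$ is an \emph{equilibrium point with respect to $c$} if
\begin{equation}\label{eq:equil}
\langle y-x,\,x-c\rangle\le 0\quad\text{for all } y\in K .
\end{equation}
When $c$ is not mentioned, it is the center of mass of $K$.

If $K$ is smooth, that is, $\bd(K)$ is of class $C^1$, then its equilibrium points are the critical points of $x\mapsto|x-c|$ on $\bd(K)$. Such a body belongs to $(1,1)_c$ if these points are finite in number, each is a nondegenerate critical point near which $\bd(K)$ is of class $C^2$ with positive Gaussian curvature, and they include exactly one local minimum (the \emph{stable} point) and one local maximum (the \emph{unstable} point).

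An equilibrium point $x$ of a convex polyhedron is \emph{nondegenerate} if it lies in the relative interior of the face, edge or vertex in which the plane through $x$ orthogonal to $x-c$ meets the polyhedron. It is then \emph{stable} in the case of a face, and \emph{unstable} in the case of a vertex. The class $(1,1)_p$ consists of the convex polyhedra having only nondegenerate equilibrium points, with exactly one stable and one unstable point among them.

We write $\BB^3$ for the unit ball about the origin $o$, $\Sph^2$ for its boundary, and $d_H$ for Hausdorff distance. Convergence of convex bodies refers to $d_H$; the center of mass is continuous in this sense. A body is \emph{centered} if its center of mass is $o$. If $K=\{ru: u\in\Sph^2,\ 0\le r\le R(u)\}$, then $R$ is the \emph{radial function} of $K$, and
\begin{equation}\label{eq:moment}
\int_K x\,dx=\frac14\int_{\Sph^2}R(u)^4\,u\,du .
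\end{equation}

We put $e_3=(0,0,1)$, and call the vertical line $\Re e_3$ \emph{the axis}. On $\Sph^2$ we use the height $z$ and the longitude $\varphi$ as coordinates, so that
\[
u=\bigl(\sqrt{1-z^2}\cos\varphi,\ \sqrt{1-z^2}\sin\varphi,\ z\bigr),\qquad du=d\varphi\,dz .
\]
We identify $\OO(2)$ with the group of orthogonal maps fixing $e_3$. Its elements act by $(z,\varphi)\mapsto(z,\beta+s\varphi)$, where $\beta\in\Re$ and $s=\pm1$. A \emph{discrete $2$-dimensional point group} is, in suitable coordinates, a finite subgroup of $\OO(2)$. Up to conjugacy these are the groups $D_n$, defined by $n\beta\in2\pi\mathbb Z$, and $C_n$, defined by $n\beta\in2\pi\mathbb Z$ and $s=1$, where $n\ge1$.

\subsection{Main result}
We give a new proof of the following.

\begin{thm}[Domokos, L\'angi and V\'arkonyi \cite{DLV}]\label{thm:main}
Let $\mathcal F$ be either of the classes $(1,1)_c$ and $(1,1)_p$.
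\begin{itemize}
\item[(i)] Every $K\in\mathcal F$ has a discrete $2$-dimensional point group as its symmetry group.
\item[(ii)] If $G$ is such a group and $\varepsilon>0$, then some $K\in\mathcal F$ with $d_H(K,\BB^3)<\varepsilon$ has symmetry group exactly $G$.
\end{itemize}
\end{thm}

Several of our ideas come from earlier work. As in \cite{gomboc,DLV}, we perturb the ball by a function that is monotone along the meridians on which its $\varphi$-derivative vanishes. As in \cite{sloan}, we perturb $R^4$ rather than $R$, which makes the centering condition linear. The proof of (i) is essentially the one in \cite{DLV,langi}. Slicing off a stable point and attaching cones are operations used in \cite{langi}.

The simplification has two sources. The first is formula \eqref{eq:f}, which covers all groups at once and is an affine function of $z$ near each pole. The second is Proposition~\ref{prop:poly}: once the two equilibria lie on a flat disk and at a sharp apex, \emph{every} sufficiently fine inner approximation that retains these features is mono-monostatic, and its center of mass needs no correction.

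The smooth bodies are constructed in Section~\ref{sec:construction}. In Section~\ref{sec:proof} we prove (i) and pass to polyhedra.

\section{The construction of a smooth mono-monostatic convex body with a given symmetry group}\label{sec:construction}

Fix $n\ge1$ and $G\in\{C_n,D_n\}$. We look for a $C^\infty$-class function $f:\Sph^2\to\Re$ such that
\begin{itemize}
\item[(A)] $f$ has only two critical points, a nondegenerate maximum and a nondegenerate minimum;
\item[(B)] $\int_{\Sph^2}f(u)\,u\,du=o$;
\item[(C)] the orthogonal maps preserving $f$ are exactly the elements of $G$.
\end{itemize}
The required body will have radial function $(1+\eta f)^{1/4}$ with a small $\eta>0$.

\subsection{Construction of $f$}
Let $\alpha=0$ if $G=D_n$ and $\alpha=1$ if $G=C_n$, and set
\[
\psi(\varphi)=2n\varphi+\tfrac13\sin(5n\varphi+\alpha).
\]
Then $\psi'>0$, and $\psi(\varphi+2\pi)=\psi(\varphi)+4n\pi$. Choose an even $C^\infty$-class function $b:[-1,1]\to[0,1]$ which is nonincreasing on $[0,1]$, equals $1$ on $[0,0.95]$, and vanishes on $[0.99,1]$. We define
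\begin{equation}\label{eq:f}
f(z,\varphi)=\lambda z+\bigl(1-b(z)\bigr)\sgn z+b(z)\Bigl(\cos\psi(\varphi)-\frac z2\sin^2\psi(\varphi)\Bigr),
\end{equation}
where
\begin{equation}\label{eq:lambda}
\lambda=\frac38\int_{-1}^1z^2b\,dz-\frac32\int_{-1}^1|z|(1-b)\,dz\ \ge\ \frac{0.95^3}{4}-\frac32\bigl(1-0.95^2\bigr)>0 .
\end{equation}
The term containing $\sgn z$ vanishes near the equator, and $f=\lambda z\pm1$ on the two \emph{caps} $\pm z\ge0.99$. Hence $f$ is of class $C^\infty$ on $\Sph^2$.

The key term in \eqref{eq:f} is $-\frac z2\sin^2\psi$. It moves mass downwards, but it vanishes on the meridians where a critical point could arise.

\subsection{Proof of properties (A)--(C)}

\begin{lem}\label{lem:A}
The function $f$ satisfies (A), with its maximum at $e_3$ and its minimum at $-e_3$.
\end{lem}

\begin{proof}
Since $f=\lambda z\pm1$ on the caps and $\lambda>0$, the poles are nondegenerate critical points of the stated types. For $|z|<1$ we have
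\begin{align*}
f'_\varphi&=-b\,\psi'\sin\psi\,(1+z\cos\psi),\\
f'_z&=\lambda+|b'|+b'\Bigl(\cos\psi-\frac z2\sin^2\psi\Bigr)-\frac b2\sin^2\psi .
\end{align*}
If $f'_\varphi=0$, then $b=0$ or $\sin\psi=0$. In the first case $b'=0$, because $b\ge0$, and so $f'_z=\lambda>0$. In the second case $f'_z=\lambda+|b'|\pm b'>0$.
\end{proof}

\begin{lem}\label{lem:B}
The function $f$ satisfies (B).
\end{lem}

\begin{proof}
Increasing $\varphi$ by $\frac{2\pi}{5n}$ increases $\psi$ by $\frac{4\pi}5$. As $0<2n\pm1<5n$, this shift multiplies each of the $2\pi$-periodic functions $e^{i\psi}$, $e^{2i\psi}$ and $e^{i(\psi\pm\varphi)}$ by a constant different from $1$. They therefore have mean zero. Consequently $\cos\psi$ and $e^{i\varphi}\cos\psi$ have mean zero, and $\sin^2\psi$ has mean $\frac12$.

The horizontal part of the integral in (B), viewed as a complex number, is $\iint f\sqrt{1-z^2}\,e^{i\varphi}\,d\varphi\,dz$. The term $b\cos\psi$ of $f$ contributes zero by the previous paragraph, and so do all other terms, since they are odd in $z$. The vertical part is
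\[
2\pi\int_{-1}^1\Bigl(\lambda z^2+|z|(1-b)-\frac14z^2b\Bigr)dz,
\]
which vanishes by \eqref{eq:lambda}.
\end{proof}

\begin{lem}\label{lem:C}
The function $f$ satisfies (C).
\end{lem}

\begin{proof}
An orthogonal map preserving $f$ fixes its maximum point $e_3$, so it has the form $(z,\varphi)\mapsto(z,\beta+s\varphi)$. Now $f$ depends on $\varphi$ only through $\cos\psi$, and equals $\cos\psi$ on the equator. Thus a map of this form preserves $f$ if and only if $\cos\chi=\cos\psi$ identically, where
\[
\chi(\varphi)=s\,\psi(\beta+s\varphi)=2n\varphi+2sn\beta+\tfrac13\sin\bigl(5n\varphi+s(5n\beta+\alpha)\bigr).
\]
This means that at each $\varphi$ one of $\chi+\psi$ and $\chi-\psi$ lies in $2\pi\mathbb Z$. The strictly increasing function $\chi+\psi$ does so only at countably many points. By continuity, the condition is therefore that $\chi-\psi$ is a constant in $2\pi\mathbb Z$, or equivalently,
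\[
2n\beta\equiv0\quad\text{and}\quad s(5n\beta+\alpha)\equiv\alpha\pmod{2\pi}.
\]
If $s=1$ or $\alpha=0$, these congruences are equivalent to $n\beta\equiv0$. If $s=-1$ and $\alpha=1$, they give $0\equiv10n\beta\equiv-4$, which is false.
\end{proof}

\subsection{The convex body defined by $f$}

\begin{lem}\label{lem:body}
Let $f$ be any $C^\infty$-class function satisfying (A)--(C). For all sufficiently small $\eta>0$, the set $K_\eta$ with radial function $R=(1+\eta f)^{1/4}$ is a centered element of $(1,1)_c$ with symmetry group $G$ and with positive Gaussian curvature everywhere. Moreover, $K_\eta\to\BB^3$ as $\eta\to0$.
\end{lem}

\begin{proof}
We have $K_\eta=\{x: g(x)\le1\}$, where $g(x)=|x|^2/R(x/|x|)^2$ and $g(o)=0$. The Hessian of $g$ is homogeneous of degree zero, and as $\eta\to0$ it tends to twice the identity, uniformly on $\Sph^2$. For small $\eta$ it is thus positive definite on $\Re^3\setminus\{o\}$, so $K_\eta$ is convex and its boundary has positive Gaussian curvature.

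By \eqref{eq:moment} and (B), $K_\eta$ is centered. Hence its equilibrium points correspond to the critical points of $R$, and its symmetries are the orthogonal maps preserving $R$. These are described by (A) and (C). Finally, $R\to1$ uniformly as $\eta\to0$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The proof of (i) of Theorem~\ref{thm:main}}
Let $K\in\mathcal F$, and choose coordinates in which $K$ is centered and its stable point is on the axis. Every symmetry of $K$ fixes both $o$ and this point, so the symmetry group is a closed subgroup of $\OO(2)$.

Suppose that it is infinite. Then it contains all rotations about the axis, so $K$ is not a polyhedron, and its radial function $R$ depends only on $z$. A zero of $R'$ in $(-1,1)$ would give a whole circle of equilibrium points. Hence $R$ is strictly monotone, and by \eqref{eq:moment},
\[
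\int_K\langle x,e_3\rangle\,dx=\frac\pi2\int_0^1z\bigl(R(z)^4-R(-z)^4\bigr)dz\ne0 .
\]
This is impossible, as $K$ is centered. \qed

\subsection{The proof of (ii) of Theorem~\ref{thm:main}}
Lemmas~\ref{lem:A}--\ref{lem:body} settle the case $\mathcal F=(1,1)_c$. For $\mathcal F=(1,1)_p$, fix a body $K=K_\eta$ as in Lemma~\ref{lem:body}, with $f$ given by \eqref{eq:f} and with $d_H(K,\BB^3)<\varepsilon$.

The parts of $\bd(K)$ corresponding to the two caps are surfaces of revolution. Choose a horizontal circle $\Gamma_+$ on the upper one and a horizontal circle $\Gamma_-$ on the lower one. Let $q$ be the apex of the circular cone tangent to $K$ along $\Gamma_+$. Let $\Delta$ be the disk bounded by $\Gamma_-$, and let $p$ be its center. We define $L$ as the part of $\conv(K\cup\{q\})$ lying on or above the plane of $\Delta$.

Then $L$ is a $G$-invariant convex body. Its boundary consists of $\Delta$, the part of $\bd(K)$ between the two circles, and the segments joining $\Gamma_+$ to $q$. Since $K$ is smooth and strictly convex, $L\to K$ as the circles shrink to the poles of $K$.

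\begin{lem}\label{lem:L}
If $\Gamma_+$ and $\Gamma_-$ are sufficiently small, then the center of mass $c$ of $L$ lies on the axis, and $p$ and $q$ are the only equilibrium points of $L$.
\end{lem}

\begin{proof}
We obtain $L$ from $K$ by adding one solid of revolution about the axis and removing another. Hence $c=te_3$, where $t\to0$ as the circles shrink. The squared distance from $c$ on $\bd(K)$ is given by
\[
\delta_t(u)=|R(u)u-te_3|^2=R^2-2tzR+t^2 .
\]
On the caps, $R=(1+\eta(\lambda z\pm1))^{1/4}$, so there $\delta_t$ is a smooth function of $z$ alone, and $d\delta_0/dz>0$ for $0.99\le|z|\le1$. On the belt $|z|\le0.99$, the function $\delta_0$ has no critical point. By compactness, both properties pass from $\delta_0$ to $\delta_t$ when $|t|$ is small.

It follows that $L$ has no equilibrium point strictly between the two circles. It also follows that if $y\in\Gamma_-\cup\Gamma_+$, and $v$ is the northward tangent vector of the meridian of $\bd(K)$ at $y$, then $\langle v,y-c\rangle>0$. For $y\in\Gamma_-$ the meridian continues northwards in $L$, so \eqref{eq:equil} fails at $y$. A point $x\ne q$ of the conical part has the form $x=y+rv$ with $y\in\Gamma_+$ and $r\ge0$. Here $q-x$ is a positive multiple of $v$, and $\langle v,x-c\rangle\ge\langle v,y-c\rangle>0$, so \eqref{eq:equil} fails at $x$. Finally, a point $x$ in the relative interior of $\Delta$ satisfies \eqref{eq:equil} only if $x-c$ is vertical, that is, if $x=p$.
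\end{proof}

Fix $L$ as in Lemma~\ref{lem:L} with $d_H(L,\BB^3)<\varepsilon$. Let $\Delta'\subset\Delta$ be the concentric disk of half the radius, and let $T=\conv(\Delta'\cup\{q\})$. Since $c$ lies strictly between $p$ and $q$, we have $c\in\inter(T)$.

\begin{prop}\label{prop:poly}
Let $P_j$ be convex polyhedra with $T\subseteq P_j\subseteq L$ and $P_j\to L$. Then for all large $j$ we have $P_j\in(1,1)_p$, and the stable point of $P_j$ lies on the face $P_j\cap\Delta$.
\end{prop}

\begin{proof}
The center of mass $c_j$ of $P_j$ tends to $c$.

In a fixed neighborhood of $p$, the bodies $T$ and $L$, and hence all $P_j$, coincide with the half space above $\Delta$. For large $j$, this neighborhood therefore contains exactly one equilibrium point of $P_j$, the orthogonal projection of $c_j$ onto $\Delta$, and this point is nondegenerate and stable.

Next, $L$ lies in a circular cone with apex $q$ that opens vertically downwards, and $q-c$ points vertically upwards. So there is some $\kappa>0$ such that $\langle q-y,q-c\rangle\ge2\kappa|q-y|$ for all $y\in L$. Once $|c_j-c|<\kappa$, we obtain
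\[
\langle q-y,\,x-c_j\rangle>0\qquad\text{whenever } y\in P_j\setminus\{q\}\text{ and }|x-q|<\kappa .
\]
Taking $x=q$ shows that $q$ is a nondegenerate unstable point of $P_j$. Taking $x=y$ shows that $P_j$ has no other equilibrium point at distance less than $\kappa$ from $q$.

Suppose that infinitely many $P_j$ have a third equilibrium point $x_j$. These points avoid the two neighborhoods just considered, as well as $\inter(T)$, so a subsequence converges to some $x\in L\setminus\{p,q,c\}$. Every $y\in L$ is a limit of points $y_j\in P_j$, and $\langle y_j-x_j,x_j-c_j\rangle\le0$ gives $\langle y-x,x-c\rangle\le0$. As $x\neq c$, this makes $x$ an equilibrium point of $L$, contrary to Lemma~\ref{lem:L}.
\end{proof}

It remains to choose the $P_j$ with symmetry group exactly $G$. We arrange this on the stable face. For $j\ge3$, measure longitude on $\Gamma_-$ in units of $\frac{2\pi}{jn}$. Let $Q_j$ be the convex polygon whose vertices are the $jn$ points of $\Gamma_-$ with integer longitude, together with the $G$-orbit of the point $w\in\Gamma_-$ with longitude $\frac13$. This polygon is $G$-invariant and contains $\Delta'$.

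The points of $Gw$ are precisely the vertices of $Q_j$ whose two adjacent arcs have lengths $\frac13$ and $\frac23$. Thus, if $\sigma\in\OO(2)$ preserves $Q_j$, then $\gamma\sigma$ fixes $w$ for some $\gamma\in G$. As the two arcs at $w$ have different lengths, $\gamma\sigma$ is not a reflection. So it is the identity, and $\sigma\in G$.

Take a sequence $a_1,a_2,\ldots$ of points of $\inter(L)$ that is dense in $L$, and set
\[
P_j=\conv\bigl(Q_j\cup\{q\}\cup Ga_1\cup\dots\cup Ga_j\bigr).
\]
These polyhedra are $G$-invariant, satisfy the hypotheses of Proposition~\ref{prop:poly}, and have $P_j\cap\Delta=Q_j$. For large $j$, we conclude that $P_j\in(1,1)_p$ and $d_H(P_j,\BB^3)<\varepsilon$. A symmetry of $P_j$ preserves its only stable face $Q_j$, and so it fixes the circumcenter $p$ of this face and the upward direction. It is therefore an element of $\OO(2)$ preserving $Q_j$, and belongs to $G$. This proves Theorem~\ref{thm:main}. \qed

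\section{Additional remarks}

\begin{rem}
The bodies $K_\eta$ have $C^\infty$-class boundary without the extra smoothing step used for this purpose in \cite{DLV}. One may even require a real analytic boundary. Indeed, let $f_N$ be the part of degree at most $N$ in the expansion of $f$ in spherical harmonics. Then $f_N$ satisfies (B), which says that the component of degree one vanishes. It satisfies (A) for large $N$, since $f_N\to f$ in the $C^2$-norm. Orthogonal maps preserve degrees, so the symmetry groups of the $f_N$ form a decreasing sequence of compact Lie groups with intersection $G$. Such a sequence is eventually constant, which gives (C) for large $N$. Now apply Lemma~\ref{lem:body} to the polynomial $f_N$.
\end{rem}

\begin{rem}
Lemma~\ref{lem:L} and Proposition~\ref{prop:poly} do not recover the approximation theorem of \cite{langi} in its full generality. They make use of the absence of saddle points, and of the rotational symmetry that \eqref{eq:f} provides near the two equilibria. Being based on compactness, they also give no bound on the number of faces. For an explicit bound when no symmetry is prescribed, see \cite{SG}.
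\end{rem}

\end{document}
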